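\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mmD}{\mathcal{D}}
\newcommand{\mmP}{\mathcal{P}}
\newcommand{\mmT}{\mathcal{T}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}

\numberwithin{equation}{section}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{obs}[equation]{Remark}

\title[Goncharov's regulator and Beilinson's regulator]{A short proof that Goncharov's regulator agrees with Beilinson's regulator}
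\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burgos, Feliu and Takeda that
Goncharov's regulator induces Beilinson's regulator, and that the
higher arithmetic Chow groups of Goncharov and of Burgos and Feliu are
isomorphic. A dimension count shows that the points where a cycle meets
a face of the cube, or goes to infinity, can be ignored. The comparison
then reduces to Cauchy's formula and to the Green equation of a smooth
subvariety.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a projective complex algebraic manifold. By integrating
explicit logarithmic forms $r_{n-1}$ over algebraic cycles, Goncharov
\cite{Go95,Go05} attached a current on $X$ to each element of Bloch's
complex. In cubical coordinates his map is
\[
 \mmP: Z^p(X,n)_0\longrightarrow \tau\mmD_D^{2p-n}(X,p),\qquad
 \mmP(Z)=\pi_*\big(\delta_Z\wedge r_{n-1}(t_1,\dots,t_n)\big).
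\]
He conjectured that his construction gives Beilinson's regulator, and he
used it to define higher arithmetic Chow groups. Burgos and Feliu
\cite{BF} proposed another definition of these groups. It starts from a
map $\rho$, built from cohomology with supports, which they identified
with Beilinson's regulator. The two constructions were compared by
Burgos, Feliu and Takeda \cite{BFT}. Our purpose is to give a simpler
proof of their result.

\begin{mainthm}
The map $\mmP$ is a morphism of complexes, and the composition
\[
 K_n(X)_\Q\xrightarrow{\ \cong\ }\bigoplus_{p\ge0}CH^p(X,n)_\Q
 \xrightarrow{\ \mmP\ }\bigoplus_{p\ge0}H^{2p-n}_\mmD(X,\R(p))
\]
is Beilinson's regulator. For a smooth projective variety over an
arithmetic field, the higher arithmetic Chow groups defined by $\mmP$
are canonically isomorphic to those of Burgos and Feliu. The same
statements hold for the simplicial map $\mmP_\Delta$ of
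\eqref{eq:Pdelta}.
\end{mainthm}

The last sentence differs from \cite{BFT}, where the simplicial
statement is made for Goncharov's original formula, with the form
$r_{n-1}(z_1/z_0,\dots,z_n/z_0)$. That version is false. Kerr, Lewis and
Lopatto \cite[Remark 3.4]{KLL} found that this formula does not give a
morphism of complexes, and it does not even define a map on
$CH^2(\Spec\C,3)$ (see Remark \ref{rem:false}). The cubical statement is
not affected, and Burgos repaired the simplicial one in an appendix to
\cite{KLL}. Our $\mmP_\Delta$ uses the corrected coordinates of
\cite{KLL}.

The proof in \cite{BFT} first identifies $r_{n-1}$, through a series of
combinatorial identities, with an alternating product in the Deligne
algebra. It quotes Goncharov's residue formula to see that $\mmP$
commutes with the differentials. It then needs three more equations of
currents, for which the reader is asked to adapt the methods of
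\cite{Bu94b}. There are also refinements of $\mmP$ with rational or
integral coefficients. These depend on a moving lemma for real analytic
chains \cite{KLM,KLL} or on geometric measure theory \cite{SHL}.

Here there is a single equation of currents on the cube, Theorem
\ref{thm:res}. It concerns ordinary differential forms, and we prove it
in full. The reason it holds is the following. A face of codimension $k$
lowers the real dimension of a cycle by $2k$, whereas at most $k$ factors
of Goncharov's form, each of degree at most one, are singular along that
face. Therefore no residue has to be computed at a point where the cycle
meets a face. In particular, we never compute an intersection
multiplicity, and the fact that $\mmP$ is a morphism of complexes comes
out as a consequence of the comparison. The product of the Deligne
algebra is not used.

Several ingredients are borrowed. The shape of the homotopy in Theorem
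\ref{thm:psi} is that of \cite{BFT}. Writing the regulator form as a
product of closed one-forms that depend on a parameter is an idea of
Burgos and Wang \cite{BW}, applied to $\mmP$ by Burgos and Goswami
\cite{BG}. Pairing logarithmic forms with forms that vanish on a divisor
goes back at least to King \cite{Ki}, and Lemma \ref{lem:int} is close to
convergence criteria in \cite{Br,DPP}. Degree counts for ordinary cycles
appear in \cite{Bu94b}. Proper intersection with the faces is used in
\cite{HKT} to prove a Cauchy formula for semi-algebraic chains. What is
new, as far as we know, is the reduction made in Lemma \ref{lem:count}
and Theorem \ref{thm:res}, and the shorter argument that results. Apart
from resolution of singularities and the basic theory of
Deligne-Beilinson cohomology, we rely on the properties of $\rho$ proved
in \cite{BF} and on Levine's comparison of cubical and simplicial cycles
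\cite{Le}. Both are also inputs of \cite{BFT}, and neither involves
Goncharov's forms. No result of \cite{BFT} is used.

\medskip

Sections 1 to 4 fix conventions and recall the objects to be compared.
Section 5 contains all the analysis. The regulators are compared in
Section 6, and the higher arithmetic Chow groups in Section 7.

\section{Notation}

For a morphism of cochain complexes $f:A\to B$, the simple complex $s(f)$
has $s(f)^r=A^r\oplus B^{r-1}$ and $d(a,b)=(da,f(a)-db)$. The same
notation is used for chain complexes. Once the weight $p$ is fixed,
$\tau$ means canonical truncation in degrees $\le 2p$. We assume
$p\ge1$. For $p=0$ the normalized cycle complex is concentrated in degree
zero, and both regulators send a cycle to its multiplicity function.

Put $\square=\P^1\setminus\{1\}$, and let $t_1,\dots,t_n$ be the
coordinates of $\square^n$. The cofaces $\delta^l_0$ and $\delta^l_1$
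insert $0$ and $\infty$, respectively, in the $l$-th place. Our cubical
abelian groups all arise by pull-back along the structure maps of
$\square^\cdot$, and they carry the differential
\[
 \delta=\sum_{l=1}^n\sum_{j=0,1}(-1)^{l+j}(\delta^l_j)^*.
\]
A subscript $0$ denotes the normalized subcomplex
$\bigcap_l\ker(\delta^l_1)^*$. It is a natural complement to the
subcomplex of degenerate elements, so normalization is exact.

\section{Deligne-Beilinson cohomology}

\subsection{Forms and currents}
Let $M$ be a compact complex algebraic manifold and $E\subset M$ a simple
normal crossing divisor, with local equation $w_1\cdots w_e=0$. A form
on $M\setminus E$ is \emph{logarithmic} if it lies locally in the algebra
generated by the smooth forms on $M$ and by $\log|w_j|$, $dw_j/w_j$,
$d\bar w_j/\bar w_j$ for $j\le e$. For an algebraic manifold $U$, the
complex $E_{\log}(U)$ consists of the forms that are logarithmic on some
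such compactification of $U$ \cite{Bu94a}. It is contravariant in $U$.

We write $D(U)$ for the complex of currents, normalized as in
\cite{BKK}:
\[
 [\alpha](\eta)=\frac1{(2\pi i)^{\dim U}}\int_U\eta\wedge\alpha,\qquad
 (\delta_Z\wedge\alpha)(\eta)=\frac1{(2\pi i)^{\dim Z}}\int_Z\eta\wedge\alpha .
\]
The differential, bigrading and conjugation of $D(U)$ extend those of
smooth forms.

\subsection{The Deligne complex}
Let $A$ be $E_{\log}(U)$ or $D(U)$. Put
$F^pA=\bigoplus_{a\ge p}A^{a,b}$ and $A_\R(p)=(2\pi i)^pA_\R$. Let
$\RE_p x=\frac12(x+(-1)^p\bar x)$ be the projection onto $A_\R(p)$. Then
\[
 \Pi x=\RE_{p-1}\sum_{a,b<p}x^{a,b}
\]
is a projector whose kernel is the subcomplex $F^pA+A_\R(p)$. In the
degrees that concern us, the Deligne complex \cite{Bu97} is
\[
 \mmD^r(A,p)=\Pi A^{r-1}\quad(r<2p),\qquad
 \mmD^{2p}(A,p)=A^{p,p}\cap A_\R(p).
\]
Its differential $d_\mmD$ is $-\Pi d$ in degrees $r<2p-1$, it is
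$-2\partial\bar\partial$ in degree $2p-1$, and it is $d$ in degree $2p$.
The two choices of $A$ give $\mmD_{\log}(U,p)$ and $\mmD_D(U,p)$. The
first computes $H^*_\mmD(U,\R(p))$. When $U$ is compact we call it
$\mmD(U,p)$, and $[\,\cdot\,]:\mmD(U,p)\to\mmD_D(U,p)$ is a
quasi-isomorphism.

\subsection{Forms with a parameter}
Write the elements of the complex $\C[s,ds]\otimes A$ as
$\xi=a(s)+ds\wedge b(s)$, and put $\int\xi=\int_0^1b(s)\,ds$. Then
\begin{equation}\label{eq:stokes}
 \textstyle\int d\xi=a(1)-a(0)-d\int\xi .
\end{equation}
The Thom-Whitney complex $\mmT(A,p)$ is the subcomplex given by the
conditions $a(0)\in A_\R(p)$ and $a(1)\in F^pA$. The exterior product of
forms adds the weights $p$. The direct image of currents under a proper
map of relative dimension $n$ lowers the weight by $n$ and the degree by
$2n$.

We pass between $\mmD$ and $\mmT$ by the formulas of \cite[\S2]{Bu97}.
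For $x\in\mmD^r(A,p)$ with $r<2p$, let $x'=\partial x^{p-1,r-p}$ and
$x''=\bar\partial x^{r-p,p-1}$. For $x\in\mmD^r(A,p)$ and
$\xi\in\mmT^r(A,p)$ define
\begin{align*}
 \iota x&=(x'-x'')+s(x'+x'')+ds\wedge x,&
 \kappa\xi&=\textstyle\Pi\int\xi,&&r<2p,\\
 \iota x&=x,&
 \kappa\xi&=\textstyle a(0)^{p,p}+2\RE_p\partial\big((\int\xi)^{p-1,p}\big),&&r=2p.
\end{align*}
The map $x\mapsto\iota x|_{s=0}$ induces the natural map from
Deligne-Beilinson cohomology to Betti cohomology.

\begin{lemma}\label{lem:ik}
We have $\iota x\in\mmT(A,p)$ and $\kappa\iota=\Id$. On elements of degree
$r<2p$ we have $d\iota=\iota d_\mmD$ and $\kappa d=d_\mmD\kappa$.
\end{lemma}

\begin{proof}
The first sentence is immediate, since $\overline{x'}=(-1)^{p-1}x''$. Let
$r<2p-1$. Then $y=d_\mmD x$ equals $x'+x''-dx$, so $y'=dx'$ and
$y''=dx''$. This gives $d\iota x=\iota y$. Applying $\Pi$ to
\eqref{eq:stokes} gives $\kappa d\xi=d_\mmD\kappa\xi$.

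Let $r=2p-1$. Then $\iota x=(\partial-\bar\partial)x+d(sx)$ has
differential $-2\partial\bar\partial x$. By \eqref{eq:stokes},
\[
 \textstyle\partial\big((\int d\xi)^{p-1,p}\big)
 =-\partial\big(a(0)^{p-1,p}\big)-\partial\bar\partial\big((\int\xi)^{p-1,p-1}\big).
\]
The operator $2\RE_p$ takes this to
$-(da(0))^{p,p}-2\partial\bar\partial\kappa\xi$. Hence
$\kappa d\xi=-2\partial\bar\partial\kappa\xi$.
\end{proof}

\section{Bloch's higher Chow groups}\label{sec:chow}

Let $X$ be a smooth equidimensional variety over a field. A closed subset
of $X\times\square^n$ of pure dimension is \emph{admissible} if it meets
all faces properly. The irreducible admissible subsets of codimension $p$
freely generate $Z^p(X,n)$, and $CH^p(X,n)$ is the $n$-th homology group
of $Z^p(X,*)_0$.

Bloch's original complex $(Z^p_s(X,*),\partial)$ is defined in the same
way from $\Delta^n=\P^n\setminus\{z_0+\dots+z_n=0\}$ \cite{Bl}. The coface
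$\partial^l$ inserts $z_l=0$, and $\partial=\sum_l(-1)^l(\partial^l)^*$.
The admissible cycles on the varieties $X\times\square^n\times\Delta^m$,
normalized in the cubical direction, form a third complex
$Z^p_{cs}(X,*)_0$, with differential $\delta+(-1)^n\partial$. For
quasi-projective $X$ the inclusions
\begin{equation}\label{eq:levine}
 Z^p_s(X,*)\xrightarrow{\ i_s\ }Z^p_{cs}(X,*)_0\xleftarrow{\ i_c\ }Z^p(X,*)_0
\end{equation}
are quasi-isomorphisms \cite[Theorem 4.7]{Le}. This is how the
simplicial and cubical groups are identified.

\section{The Burgos-Feliu regulator}

In Sections 4 to 6, $X$ is a compact equidimensional complex algebraic
manifold. Consider the groups
\begin{align*}
 A^{r,n}&=\tau\mmD^r_{\log}(X\times\square^n,p)_0,\\
 B^{r,n}&=\Big(\varinjlim_Z\ \tau s\big(\mmD_{\log}(X\times\square^n,p)\to
 \mmD_{\log}(X\times\square^n\setminus Z,p)\big)^r\Big)_0,
\end{align*}
where $Z$ runs over the admissible subsets of codimension $p$. We place
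them in homological degree $2p-r+n$. With the differential
$d+(-1)^r\delta$ they form chain complexes $A_*$ and $B_*$. For
$(\omega,g)\in B^{r,n}$ this means
\begin{equation}\label{eq:dB}
 d(\omega,g)=(d_\mmD\omega,\ \omega-d_\mmD g)+(-1)^r(\delta\omega,\delta g).
\end{equation}

If $r=2p$, then $\omega=d_\mmD g$. By purity, the class of $(\omega,g)$ in
cohomology with supports in $Z$ is then $\cl(z)$ for a unique real cycle
$z$ supported on $Z$. Put $\gamma(\omega,g)=z$ in this case, and
$\gamma(\omega,g)=0$ if $r<2p$. With $\pr(\omega,g)=\omega$ we get
morphisms of complexes
\[
 Z^p(X,*)_0\otimes\R\xleftarrow{\ \gamma\ }B_*\xrightarrow{\ \pr\ }A_*
 \hookleftarrow\tau\mmD^{2p-*}(X,p).
\]
The map $\gamma$ is surjective because normalization is exact. Both
$\gamma$ and the inclusion on the right are quasi-isomorphisms
\cite[Corollary 2.9, Lemma 2.11, Proposition 2.13]{BF}. These facts
express purity and homotopy invariance.

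To turn the diagram into a single map, let
$C_k=(Z^p(X,k)_0\otimes\R)\oplus B_{k-1}\oplus A_k$, with
\begin{equation}\label{eq:dC}
 d(z,b,\alpha)=(\delta z+\gamma b,\ -db,\ d\alpha-\pr b).
\end{equation}
The map $\beta:\tau\mmD^{2p-*}(X,p)\to C_*$, $\beta(\alpha)=(0,0,\alpha)$,
is a quasi-isomorphism. We use it to identify $H_n(C_*)$ with
$H_\mmD^{2p-n}(X,\R(p))$. The regulator of Burgos and Feliu is
\[
 \rho:Z^p(X,*)_0\longrightarrow C_*,\qquad\rho(z)=(z,0,0).
\]

\begin{thm}[{\cite[Theorem 3.5]{BF}}]\label{thm:BF}
Let $X$ be projective. Under Bloch's isomorphism
$K_n(X)_\Q\cong\bigoplus_pCH^p(X,n)_\Q$, the map induced by $\rho$ is
Beilinson's regulator.
\end{thm}

\section{Goncharov's forms and their residues}

\subsection{Goncharov's forms}
Let $\Alt_n$ be the signed sum over the permutations of
$t_1,\dots,t_n$. For $0\le k\le n-1$ put
\[
 R_k=\frac{\Alt_n\big(\log|t_1|\,d\log|t_2|\wedge\dots\wedge d\log|t_{k+1}|
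 \wedge di\arg t_{k+2}\wedge\dots\wedge di\arg t_n\big)}{(k+1)!\,(n-k-1)!}.
\]
With the sign convention of \cite{BFT}, Goncharov's form is
\[
 r_{n-1}=r_{n-1}(t_1,\dots,t_n)=(-1)^n\sum_{k\text{ even}}R_k .
\]
Following \cite{BW,BG}, consider
\[
 \lambda_l=-di\arg t_l-d(s\log|t_l|),\qquad
 \Lambda_n=\lambda_1\wedge\dots\wedge\lambda_n,\qquad\Lambda_0=1 .
\]
The form $\lambda_l$ is closed. It is imaginary at $s=0$ and equals
$-dt_l/t_l$ at $s=1$. So $\Lambda_n$ is a closed element of
$\mmT^n(E_{\log}((\C^*)^n),n)$. Expanding the product, the coefficient of
$ds$ in $\Lambda_n$ is $(-1)^n\sum_k(k+1)s^kR_k$. Since $R_k$ has $n-k-1$
imaginary factors, we obtain
\begin{equation}\label{eq:r}
 r_{n-1}=\RE_{n-1}\textstyle\int\Lambda_n\qquad(n\ge1).
\end{equation}

\begin{obs}
Equivalently, $r_{n-1}$ is half the integral of $\Lambda_n$ over
$-1\le s\le1$. Put $v=(1+s)/2$, so that
$di\arg t+s\,d\log|t|=v\,dt/t-(1-v)\,d\bar t/\bar t$. Euler's beta integral
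then gives
\[
 r_{n-1}=\frac1{n!}\sum_{l=1}^n(-1)^l\Alt_n\Big(\log|t_1|\frac{dt_2}{t_2}
 \wedge\dots\wedge\frac{dt_l}{t_l}\wedge\frac{d\bar t_{l+1}}{\bar t_{l+1}}
 \wedge\dots\wedge\frac{d\bar t_n}{\bar t_n}\Big).
\]
This is Wang's form, with which the cubical regulator is written in
\cite{BFT}.
\end{obs}

By a \emph{monomial} we mean a product $\mu=\mu_1\wedge\dots\wedge\mu_n$
in which each $\mu_l$ is one of $\log|t_l|$, $d\log|t_l|$, $di\arg t_l$.
The form $\Lambda_n$ is a combination of monomials with coefficients in
$\C[s,ds]$.

\subsection{Integrability}
Let $E\subset M$ be as in \S2.1, and let $E_1$ be a component of $E$, with
local equation $w_1=0$. Near a general point of $E_1$, express forms in
the frame $dw_1/w_1$, $d\bar w_1/\bar w_1$, $dw_2$, $d\bar w_2,\dots$. We
call a logarithmic form \emph{small along} $E_1$ if its coefficients there
are $O(|w_1|^c)$ for some $c>0$.

The coefficients of any logarithmic form grow at most like a power of
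$\log|w_1|$, so the small forms are an ideal. A form that is smooth at the
general points of $E_1$, and whose pull-back to $E_1$ vanishes there, is
small along $E_1$.

\begin{lemma}\label{lem:int}
A logarithmic form of top degree that is small along every component of
$E$ is integrable on $M$.
\end{lemma}

\begin{proof}
In a small polydisc the form is $h\,|w_1\cdots w_e|^{-2}$ times the
Euclidean volume form, where $h$ is a polynomial in
$\log|w_1|,\dots,\log|w_e|$ with smooth coefficients. Let $T_jh$ be the
result of setting $w_j=0$ in these coefficients. For fixed general values
of the other variables, $T_jh$ is a polynomial in $\log|w_j|$, and
$h-T_jh\to0$ as $w_j\to0$. A polynomial in $\log|w_j|$ that tends to zero
is zero. Hence $T_jh$ depends only on the function $h$, and smallness
gives $T_jh=0$. Therefore
\[
 h=(1-T_1)\cdots(1-T_e)h .
\]
The coefficients on the right vanish on each hyperplane $w_j=0$, $j\le e$,
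so they are $O(|w_1\cdots w_e|)$. Thus $h=O(|w_1\cdots w_e|^{1/2})$, and
the form is integrable.
\end{proof}

From now on we write
\[
 Y=X\times(\P^1)^n,\qquad V=X\times\square^n,\qquad
 Y_\infty=Y\setminus V,\qquad N=\dim Y,
\]
and $\partial V$ is the union of the proper faces of $V$. We shall
integrate over $Y$, or over the closure of an admissible subvariety. In
each case we choose a resolution $f:M\to Y$ of the domain of integration,
and a divisor $E\subset M$, such that the finitely many forms involved
become logarithmic. The image $C=f(E_1)$ of a component of $E$ will be
called its \emph{centre}. We omit $f^*$ from the notation.

\begin{lemma}\label{lem:count}
Let $\mu$ be a monomial and $E_1$ a component of $E$ with centre $C$.
\begin{enumerate}
\item If $C\subset Y_\infty$, then $\mu$ is small along $E_1$.
\item Suppose that $C\not\subset Y_\infty$, and that $C\subset\overline W$
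for an admissible $W\subset V$ (possibly $W=V$). Let $\theta$ be a form
defined on an open subset of $Y$, smooth at the general points of $C$ and
logarithmic on $M$. If
\[
 \deg(\theta\wedge\mu)>\dim W+\dim C,
\]
then $\theta\wedge\mu$ is small along $E_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), some $t_l$ equals $1$ on $C$. The factor $\mu_l$ is then
smooth near $E_1$ and pulls back to zero on it.

In case (2), let $k$ be the number of coordinates $t_l$ that are
identically $0$ or $\infty$ on $C$. Since $W$ is admissible,
$\dim C\le\dim W-k$. Remove the corresponding $k$ factors from
$\theta\wedge\mu$. The remaining form is smooth at the general points of
$C$, and its degree exceeds $\dim W+\dim C-k\ge2\dim C$. So it pulls back
to zero on a dense open subset of $C$, hence of $E_1$, and it is small.
Since the small forms are an ideal, $\theta\wedge\mu$ is small too.
\end{proof}

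\begin{cor}\label{cor:conv}
Let $Z\subset V$ be admissible of codimension $p$. Let $a$ belong either
to $E_{\log}(V)$, or to $E^r_{\log}(V\setminus Z)$ with $r\le2p-1$. For
every monomial $\mu$, the currents $\delta_Z\wedge\mu$ and $[a\wedge\mu]$
are defined on $Y$ by absolutely convergent integrals.
\end{cor}

\begin{proof}
Let $m=N-p$, and let $\eta$ be a smooth form on $Y$ of complementary
degree. We check the hypothesis of Lemma \ref{lem:int}. By Lemma
\ref{lem:count}(1), only centres $C\not\subset Y_\infty$ need attention,
and for these we use Lemma \ref{lem:count}(2).

On a resolution of $\overline Z$, the form $\eta\wedge\mu$ has degree
$2m>m+\dim C$, so it is small.

On a resolution of $Y$, consider $\eta\wedge a\wedge\mu$. If $a$ is smooth
at the general points of $C$, take $W=V$ and $\theta=\eta\wedge a$, and
note that $2N>N+\dim C$. Otherwise $C\subset\overline Z$ and $r\le 2p-1$.
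Then take $W=Z$ and $\theta=\eta$, and note that
$\deg(\eta\wedge\mu)=2N-r>2m\ge m+\dim C$.
\end{proof}

In this proof, smallness along $E_1$ required only that $\eta$ be
logarithmic on $M$ and smooth at the general points of $C$.

\subsection{Relation of currents}
We remove a nowhere dense Zariski closed set $S\subset Y$ by means of the
following cut-off functions. Choose a finite affine cover of $Y$, a
subordinate partition of unity $(\phi_\nu)$, and generators $f_{\nu j}$ of
the ideal of $S$ on each open set of the cover. Put
$u=\log\sum_{\nu,j}\phi_\nu|f_{\nu j}|^2$. This function is smooth outside
$S$. It is logarithmic on any resolution on which the ideal of $S$ becomes
that of a divisor supported on $E$.

Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and
to $1$ on $[-1,\infty)$. Then $\chi_\varepsilon=\chi(\varepsilon u)$ is
smooth on $Y$, vanishes near $S$, and tends to $1$ outside $S$ as
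$\varepsilon\to0^+$. Since
$d\chi_\varepsilon=\varepsilon\chi'(\varepsilon u)\,du$,
\begin{equation}\label{eq:cut}
 \lim_{\varepsilon\to0}\int_Yd\chi_\varepsilon\wedge\Phi=0
 \qquad\text{whenever $du\wedge\Phi$ is integrable.}
\end{equation}

We need the Green equation only for smooth subvarieties. It is classical
(see \cite{Bu94b}), but a proof is now quick.

\begin{lemma}\label{lem:green}
Let $U\subset Y$ be a dense Zariski open set, $Z\subset U$ a smooth closed
subvariety of codimension $p$, and $a\in E^r_{\log}(U\setminus Z)$. If
$r\le2p-2$, then $d[a]=[da]$ on $U$. If $r=2p-1$ and $da$ extends smoothly
to $U$, then $d[a]=[da]-\delta_z$ on $U$, where $z$ is the cycle with the
same class as $(da,a)$ in $H_Z^{2p}(U,\C)$.
\end{lemma}

\begin{proof}
Let $\eta$ be a test form on $U$ whose pull-back to $Z$ is zero. Let
$b\in E_{\log}(U\setminus Z)$ have complementary degree. If a centre $C$
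lies in $\overline Z$ or in $Y\setminus U$, then $\eta$ is small along the
corresponding component. For any other centre, $\eta\wedge b$ is
generically smooth and of top degree, hence small. By Lemma
\ref{lem:int}, $\eta\wedge b$ is integrable.

The condition on $\eta$ is automatic when $\deg\eta>2\dim Z$. So $a$ and
$da$ are locally integrable on $U$, and $R=[da]-d[a]$ is a closed current
supported on $Z$. Take $S=\overline Z$ and $b=du\wedge a$. By
\eqref{eq:cut},
\[
 R(\eta)=\lim_{\varepsilon\to0}R(\chi_\varepsilon\eta)=0
\]
for every $\eta$ as above. If $r\le2p-2$, this says that $R=0$.

If $r=2p-1$, it says that $R$ is a linear functional on the compactly
supported forms of top degree on $Z$. As $R$ is closed, this functional
factors through $H_c^{2\dim Z}(Z,\C)$. Hence $R=\delta_z$ for some cycle
$z$ supported on $Z$. Finally, $H^*_Z(U,\C)$ is computed by the simple
complex of $D(U)\to D(U\setminus Z)$, and in that complex
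$([da],[a])-(\delta_z,0)=d([a],0)$.
\end{proof}

\begin{thm}\label{thm:res}
Let $Z\subset V$ be admissible of codimension $p$. Let the form $a$, of
degree $r$, and the cycle $z$ be as in one of the following cases:
\begin{enumerate}
\item $a\in E_{\log}(V)$ and $z=0$;
\item $a\in E_{\log}(V\setminus Z)$, $r\le2p-2$ and $z=0$;
\item $a\in E_{\log}(V\setminus Z)$, $r=2p-1$, $da\in E_{\log}(V)$, and
$z$ has the same class as $(da,a)$ in $H^{2p}_Z(V,\C)$.
\end{enumerate}
Then, in $\C[s,ds]\otimes D(Y)$,
\begin{equation}\label{eq:res}
 d[a\wedge\Lambda_n]=[da\wedge\Lambda_n]-\delta_z\wedge\Lambda_n
 +(-1)^r\sum_{l,j}(-1)^{l+j}(\delta^l_j)_*
 \big[(\delta^l_j)^*a\wedge\Lambda_{n-1}\big].
\end{equation}
\end{thm}

\begin{proof}
All the terms are defined by Corollary \ref{cor:conv}. In case (1) take
$Z=\emptyset$. Let
\[
 S=Y_\infty\cup\Sing(Z\cup\partial V).
\]

We first check \eqref{eq:res} near a point of $Y\setminus S$. Suppose the
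point is not on $\partial V$. Then $\Lambda_n$ is smooth and closed there,
and the equation is Lemma \ref{lem:green}, for
$U=V\setminus(S\cup\partial V)$, multiplied by $\Lambda_n$. Suppose it is
on $\partial V$. Then it lies on exactly one face of codimension one, say
$t_l=0$ or $t_l=\infty$, and it does not lie on $Z$. So $\lambda_l$ is the
only singular factor of $a\wedge\Lambda_n$. The equation then follows from
the Leibniz rule and the one-variable formula
$d[\lambda_l]=\delta_{\{t_l=\infty\}}-\delta_{\{t_l=0\}}$.

Now let $\eta$ be any test form on $Y$. The two sides of \eqref{eq:res}
agree on $\chi_\varepsilon\eta$, and we let $\varepsilon\to0$. The set $S$
has measure zero in $Y$, in $\overline Z$, and in each face of codimension
one. So dominated convergence takes care of every term except those of the
form $\int d\chi_\varepsilon\wedge\eta\wedge a\wedge\mu$, where $\mu$ is a
monomial and $\eta\wedge a\wedge\mu$ has degree $2N-1$. By \eqref{eq:cut}
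and Lemma \ref{lem:int}, it remains to see that
$du\wedge\eta\wedge a\wedge\mu$ is small along each component $E_1$. Let
$C$ be the centre of $E_1$, and let $m=N-p$.
\begin{itemize}
\item If $C\not\subset S$, then $du$ is smooth at the general points of
$C$. The proof of Corollary \ref{cor:conv} applies, with $du\wedge\eta$ in
place of $\eta$.
\item If $C\subset Y_\infty$, then $\mu$ is small.
\item If $C\subset S\cap\overline Z$ and $C\not\subset Y_\infty$, then
$C\cap V$ lies in $\Sing Z$ or in $Z\cap\partial V$, so $\dim C<m$. Hence
$\deg(\eta\wedge\mu)=2N-1-r\ge2m>m+\dim C$. By Lemma \ref{lem:count} with
$W=Z$, the form $\eta\wedge\mu$ is small.
\item In the remaining case, $C\cap V$ lies in a face of codimension two
and $a$ is smooth at the general points of $C$. Then $2N-1>N+\dim C$. By
Lemma \ref{lem:count} with $W=V$, the form $\eta\wedge a\wedge\mu$ is
small.\qedhere
\end{itemize}
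\end{proof}

\section{Algebraic cycles and the Beilinson regulator}

\subsection{Comparison of $\mmP$ and $\rho$}
For every $n$, we denote by $\pi$ the projection $X\times(\P^1)^n\to X$.

\begin{df}
\emph{Goncharov's regulator} sends $z\in Z^p(X,n)\otimes\R$ to
$\mmP(z)=\pi_*(\delta_z\wedge r_{n-1})$ if $n\ge1$, and to $\delta_z$ if
$n=0$.
\end{df}

The integrals converge by Corollary \ref{cor:conv}. A monomial has degree
at most one in each variable $t_l$, so $\mmP$ vanishes on degenerate
cycles. The operator $\pi_*(\delta_z\wedge\cdot)$ shifts bidegrees by
$(p-n,p-n)$ and twists by $p-n$. For $n\geq 1$ it therefore takes the
$(n-1)$-form $\int\Lambda_n$ to a current whose bidegrees $(a,b)$ satisfy
$a,b<p$, and it turns $\RE_{n-1}$ into $\RE_{p-1}$. By \eqref{eq:r},
\begin{equation}\label{eq:P}
 \mmP(z)=\kappa\,\pi_*(\delta_z\wedge\Lambda_n)\in\tau\mmD_D^{2p-n}(X,p).
\end{equation}
This formula also holds for $n=0$.

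We now apply the same formula to forms. Let $x$ belong to
$\tau\mmD^r_{\log}(V,p)$, or to $\mmD^r_{\log}(V\setminus Z,p)$ with
$r<2p$. By Corollary \ref{cor:conv} we may define
\[
 I(x)=\kappa\,\pi_*[\iota x\wedge\Lambda_n]\in\tau\mmD_D^{r-n}(X,p).
\]
If $n=0$ and $x$ is smooth, then $I(x)=[x]$, because $\kappa\iota=\Id$. For
$b=(\omega,g)\in B^{r,n}$ put $h(b)=I(g)$.

\begin{thm}\label{thm:psi}
The maps $\mmP:Z^p(X,*)_0\to\tau\mmD_D^{2p-*}(X,p)$ and
\[
 \psi:C_*\longrightarrow\tau\mmD_D^{2p-*}(X,p),\qquad
 \psi(z,b,\alpha)=\mmP(z)-h(b)+I(\alpha),
\]
are morphisms of complexes. They satisfy $\psi\circ\rho=\mmP$ and
$\psi\circ\beta=[\,\cdot\,]$. In particular $\psi$ is a
quasi-isomorphism, and $\mmP$ and $\rho$ induce the same map
$CH^p(X,n)\to H_\mmD^{2p-n}(X,\R(p))$.
\end{thm}

\begin{proof}
Let $\alpha\in A^{r,n}$. Apply Theorem \ref{thm:res}(1) to the coefficients
of $\iota\alpha$, and then apply $\kappa\pi_*$. By Lemma \ref{lem:ik},
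\[
 d_\mmD I(\alpha)=I(d_\mmD\alpha)+(-1)^rI(\delta\alpha).
\]
(The lemma does not cover $(r,n)=(2p,0)$, but there both sides vanish.)
Thus $I$ is a morphism of complexes on $A_*$.

Let $b=(\omega,g)\in B^{r,n}$. If $r<2p$, the coefficients of $\iota g$
fall under case (2) of Theorem \ref{thm:res}. If $r=2p$, then
\[
 \iota g=(\partial-\bar\partial)g+s\,dg+ds\wedge g .
\]
The pair $(\omega,(\partial-\bar\partial)g)$ represents the Betti class of
the cycle $\gamma b$, and the pair $(0,dg)$ is a coboundary. So the first
two coefficients fall under case (3), with $z=\gamma b$ and $z=0$
respectively. The third falls under case (2). Using \eqref{eq:P}, we get
for every $r$
\[
 d_\mmD I(g)=I(d_\mmD g)-\mmP(\gamma b)-(-1)^rI(\delta g).
\]
On the other hand, \eqref{eq:dB} gives
$h(db)=I(\omega)-I(d_\mmD g)+(-1)^rI(\delta g)$. Adding the two equations,
\begin{equation}\label{eq:homotopy}
 d_\mmD\circ h+h\circ d=I\circ\pr-\mmP\circ\gamma .
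\end{equation}

It follows that $\mmP\circ\gamma$ is a morphism of complexes. Since
$\gamma$ is a surjective morphism of complexes, $\mmP$ is a morphism of
complexes too. By \eqref{eq:dC} and \eqref{eq:homotopy}, so is $\psi$. The
two identities are clear from the definitions. The last assertion follows
because $\beta$ and $[\,\cdot\,]$ are quasi-isomorphisms.
\end{proof}

Combining this with Theorem \ref{thm:BF}, we obtain Goncharov's conjecture.

\begin{thm}\label{thm:main}
Let $X$ be projective. Under Bloch's isomorphism
$K_n(X)_\Q\cong\bigoplus_pCH^p(X,n)_\Q$, the map induced by $\mmP$ is
Beilinson's regulator.\hfill$\square$
\end{thm}

\subsection{The simplicial regulator}
No further analysis is needed here, because simplicial cycles can be
pulled back to the cube. This passage to cubical cycles is the idea of
\cite{KLL}. The function $x_l=t_l/(t_l-1)$ is an affine coordinate on
$\square$, in which $t_l=0$ and $t_l=\infty$ become $x_l=0$ and $x_l=1$.
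Define $q_n:\square^n\to\Delta^n$ by
\[
 z_{l-1}=x_1\cdots x_{l-1}(1-x_l)\quad(1\le l\le n),\qquad z_n=x_1\cdots x_n .
\]
On the complement of the proper faces, $q_n$ is an open immersion. Its
inverse is given by $t_l=f_l$, where
\[
 f_l=-\frac{z_l+\dots+z_n}{z_{l-1}} .
\]

\begin{prop}\label{prop:q}
Let $X$ be smooth and quasi-projective over a field. Pull-back by the maps
$q_n$, followed by normalization, is a quasi-isomorphism
$q^*:Z_s^p(X,*)\to Z^p(X,*)_0$. It induces the identification
\eqref{eq:levine}.
\end{prop}

\begin{proof}
Call \emph{open face} the complement in a face of all smaller faces. On an
open face of $\square^m$, the map $q_m$ forgets the coordinates that follow
the first vanishing $x_l$, if there is one. In the remaining free
coordinates it is an open immersion into an open face of $\Delta^m$. So
$q_m$ maps each open face flatly to an open face. Hence the inverse image
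under $\Id\times q_m$ of an admissible subset of
$X\times\square^n\times\Delta^m$ of codimension $p$ meets every face in
codimension at least $p$. The varieties being smooth, the pull-back of an
admissible cycle is thus defined and admissible, and it is compatible with
restriction to faces.

From the definition,
\[
 q_m\delta^l_1=\partial^{l-1}q_{m-1}\quad(1\le l\le m),\qquad
 q_m\delta^m_0=\partial^mq_{m-1}.
\]
For $l<m$ the map $q_m\delta^l_0$ does not depend on the last coordinate,
so it contributes only degenerate cycles. Therefore the maps
$(\Id\times q_m)^*$, followed by normalization, define a morphism of
complexes $Q:Z^p_{cs}(X,*)_0\to Z^p(X,*)_0$. It satisfies $Qi_c=\Id$ and
$Qi_s=q^*$. Hence $q^*=i_c^{-1}i_s$ in homology.
\end{proof}

Put $\mmP_\Delta=\mmP\circ q^*$. No component of $q_n^*Z$ lies in a proper
face. So, for an irreducible admissible $Z\subset X\times\Delta^n$ with
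$n\geq1$,
\begin{equation}\label{eq:Pdelta}
 \mmP_\Delta(Z)=\pi_*\big(\delta_Z\wedge r_{n-1}(f_1,\dots,f_n)\big).
\end{equation}
Here $\pi$ is the projection to $X$, and the right-hand side is read as
zero if some $f_l$ vanishes identically on $Z$. Proposition \ref{prop:q}
and Theorems \ref{thm:psi} and \ref{thm:main} give the following.

\begin{thm}
Let $X$ be projective. Then $\mmP_\Delta$ is a morphism of complexes, and
under Bloch's isomorphism it induces Beilinson's
regulator.\hfill$\square$
\end{thm}

\begin{obs}\label{rem:false}
The functions $f_l$ cannot be replaced by $z_l/z_0$
\cite[Remark 3.4]{KLL}. Here is an example, which is not used elsewhere.
Call the resulting map $\mmP_s$, and take $X=\Spec\C$ and $p=2$. On a line
in $\P^3$ that meets the coordinate planes in four distinct points,
$\mmP_s$ is a fixed nonzero multiple of the Bloch-Wigner dilogarithm of
their cross-ratio \cite{Go05}.

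Choose five general lines $L_0,\dots,L_4$ in $\P^2$, with equations
$\ell_0,\dots,\ell_4$ scaled so that $\ell_1+\dots+\ell_4=0$. Embed $\P^2$
in $\P^4$ by $(\ell_0:\dots:\ell_4)$, and let $Z=\P^2\cap\Delta^4$. Then
$Z$ is admissible. The line $L_0$ is at infinity, so
$\partial Z=\sum_{l=1}^4(-1)^lL_l$. By the five-term relation,
$\mmP_s(\partial Z)$ is a nonzero multiple of the Bloch-Wigner dilogarithm
of the cross-ratio on $L_0$. This does not vanish when that cross-ratio is
not real. So $\mmP_s$ does not vanish on boundaries.
\end{obs}

\section{Higher arithmetic Chow groups}

Let now $X$ be a smooth projective variety over an arithmetic field
\cite{GS}. Let $X_\C$ be the associated complex manifold and $F_\infty$ its
antiholomorphic involution. In this section $\mmD(X,p)$, $\mmD_D(X,p)$ and
$C_*$ denote the parts of the corresponding complexes of $X_\C$ that are
fixed by $\sigma=\overline{F_\infty^*}$. The cycle complexes are those of
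$X$ itself. We regard the group $Z\mmD^{2p}(X,p)$ of closed elements of
$\mmD^{2p}(X,p)$ as a chain complex concentrated in degree zero.

\begin{df}
The groups $\widehat{CH}^p_{BF}(X,n)$ of Burgos and Feliu, the groups
$\widehat{CH}^p_G(X,n)$ of Goncharov, and their simplicial version
$\widehat{CH}^p_\Delta(X,n)$ are the $n$-th homology groups of the simple
complexes of the following maps, in this order:
\begin{align*}
 Z^p(X,*)_0\oplus Z\mmD^{2p}(X,p)&\longrightarrow C_*,
 &(z,\alpha)&\longmapsto\rho(z)-\beta(\alpha),\\
 Z^p(X,*)_0\oplus Z\mmD^{2p}(X,p)&\longrightarrow\tau\mmD_D^{2p-*}(X,p),
 &(z,\alpha)&\longmapsto\mmP(z)-[\alpha],\\
 Z^p_s(X,*)\oplus Z\mmD^{2p}(X,p)&\longrightarrow\tau\mmD_D^{2p-*}(X,p),
 &(z,\alpha)&\longmapsto\mmP_\Delta(z)-[\alpha].
\end{align*}
\end{df}

\begin{thm}
For all $p$ and $n$, the maps $\psi$ and $q^*$ induce isomorphisms
\[
 \widehat{CH}^p_{BF}(X,n)\xrightarrow{\ \cong\ }\widehat{CH}^p_G(X,n)
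 \xleftarrow{\ \cong\ }\widehat{CH}^p_\Delta(X,n).
\]
They depend on no choices, and they are compatible with the long exact
sequences of the three simple complexes.
\end{thm}

\begin{proof}
The involution $\sigma$ fixes each $\lambda_l$. It commutes with $\iota$,
with $\kappa$ and, by our normalization of currents, with $\pi_*$. So
$\psi$ commutes with $\sigma$. Taking invariants is exact on real vector
spaces, so $\psi$ is still a quasi-isomorphism on the fixed parts.

By Theorem \ref{thm:psi}, the second map of the definition is the first
one followed by $\psi$. The third is the second one preceded by
$q^*\oplus\Id$, which is a quasi-isomorphism by Proposition \ref{prop:q}.
We obtain morphisms between the simple complexes and between their long
exact sequences. The five lemma concludes the proof.
\end{proof}

As in \cite{BFT}, the structures constructed in \cite{BF} can now be
carried over to Goncharov's groups.

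\begin{cor}
For smooth projective varieties over an arithmetic field, the groups
$\widehat{CH}^p_G(X,n)$ have pull-backs along arbitrary morphisms,
compatible with those on $CH^p(X,n)$ and $H_\mmD^{2p-n}(X,\R(p))$. Their
direct sum over $p$ and $n$ has an associative product, graded commutative
in $n$.\hfill$\square$
\end{cor}

\begin{thebibliography}{99}

\bibitem{Bl} S. Bloch, \emph{Algebraic cycles and higher $K$-theory},
Adv. Math. 61 (1986), 267--304.

\bibitem{Br} F. Brown, \emph{Multiple zeta values and periods of moduli
spaces $\overline{\mathfrak M}_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. 42
(2009), 371--489.

\bibitem{Bu94a} J. I. Burgos, \emph{A $C^\infty$ logarithmic Dolbeault
complex}, Compositio Math. 92 (1994), 61--86.

\bibitem{Bu94b} J. I. Burgos, \emph{Green forms and their product}, Duke
Math. J. 75 (1994), 529--574.

\bibitem{Bu97} J. I. Burgos, \emph{Arithmetic Chow rings and
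Deligne-Beilinson cohomology}, J. Algebraic Geom. 6 (1997), 335--377.

\bibitem{BF} J. I. Burgos Gil and E. Feliu, \emph{Higher arithmetic Chow
groups}, Comment. Math. Helv. 87 (2012). Numbering as in arXiv:0907.5169.

\bibitem{BFT} J. I. Burgos Gil, E. Feliu and Y. Takeda, \emph{On
Goncharov's regulator and higher arithmetic Chow groups}, Int. Math. Res.
Not. (2011); arXiv:0909.5296.

\bibitem{BG} J. I. Burgos Gil and S. Goswami, \emph{Higher arithmetic
intersection theory}, Adv. Math. 346 (2019); arXiv:1712.10150.

\bibitem{BKK} J. I. Burgos Gil, J. Kramer and U. K\"uhn,
\emph{Cohomological arithmetic Chow rings}, J. Inst. Math. Jussieu 6
(2007), 1--172.

\bibitem{BW} J. I. Burgos and S. Wang, \emph{Higher Bott-Chern forms and
Beilinson's regulator}, Invent. Math. 132 (1998), 261--305.

\bibitem{SHL} P. F. dos Santos, R. M. Hardt and P. Lima-Filho,
\emph{Regulator maps for higher Chow groups via current transforms},
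arXiv:1903.11541.

\bibitem{DPP} C. Dupont, E. Panzer and B. Pym, \emph{Regularized integrals
and manifolds with log corners}, arXiv:2312.17720.

\bibitem{GS} H. Gillet and C. Soul\'e, \emph{Arithmetic intersection
theory}, Publ. Math. IH\'ES 72 (1990), 93--174.

\bibitem{Go95} A. B. Goncharov, \emph{Chow polylogarithms and regulators},
Math. Res. Lett. 2 (1995), 95--112.

\bibitem{Go05} A. B. Goncharov, \emph{Polylogarithms, regulators, and
Arakelov motivic complexes}, J. Amer. Math. Soc. 18 (2005), 1--60.

\bibitem{HKT} M. Hanamura, K. Kimura and T. Terasoma, \emph{Integrals of
logarithmic forms on semi-algebraic sets and a generalized Cauchy formula},
Parts I and II, arXiv:1509.06950 and arXiv:1604.03216.

\bibitem{KLL} M. Kerr, J. D. Lewis and P. Lopatto, \emph{Simplicial
Abel-Jacobi maps and reciprocity laws}, with an appendix by J. I. Burgos
Gil, J. Algebraic Geom. 27 (2018); arXiv:1502.05459.

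\bibitem{KLM} M. Kerr, J. D. Lewis and S. M\"uller-Stach, \emph{The
Abel-Jacobi map for higher Chow groups}, Compos. Math. 142 (2006),
374--396.

\bibitem{Ki} J. R. King, \emph{Log complexes of currents and functorial
properties of the Abel-Jacobi map}, Duke Math. J. 50 (1983), 1--53.

\bibitem{Le} M. Levine, \emph{Bloch's higher Chow groups revisited},
Ast\'erisque 226 (1994), 235--320.

\end{thebibliography}

\end{document}
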